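# Optimal Truthful Equilibrium Selection for Aggregative Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately a weak mediator, which collects unverifiable reports and returns non-binding advice, can select a Nash equilibrium of a large aggregative game. For $n$ players of influence $1/n$ and a $d$-dimensional aggregator, Cummings, Kearns, Roth and Wu achieved error $\tilde O(\sqrt d/n^{1/3})$. We show that, for a fixed number of actions, the optimal error is $\Theta(d^{1/4}/\sqrt n)$ when $d\le n^{2/3}$, and that it grows only logarithmically in $d$ thereafter. More generally, we find the optimal error up to an absolute constant for every number of actions, every influence bound $\gamma\ge 1/n$, and every $d\ge2$. Our mediator also optimizes any linear objective.

The lower bound answers the main open question of that work. Some large games have no asymptotically truthful weak mediator that implements a Nash equilibrium, and no jointly differentially private algorithm that computes one. In contrast, weak mediators exist in every large game if the outcome may be a correlated equilibrium, or if the type space is not too large.

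## 1 Introduction

A trader in a large market, or a driver in a large city, knows neither the preferences of the other participants nor a distribution from which they are drawn. She therefore has little basis for predicting which equilibrium will be played. A *weak mediator* [KPRU14, RR14] addresses this problem by asking for types and suggesting actions. It cannot verify a report, make a payment, or enforce a suggestion. We want *good behavior*, meaning honest reporting followed by obedience, to be an approximate ex-post equilibrium. We also want the resulting play to be an approximate Nash equilibrium for the realized types.

Cummings, Kearns, Roth and Wu [CKRW15] built such mediators for *aggregative games*, where a player's payoff depends on her own action and on a $d$-dimensional linear summary of all actions. They asked whether weak mediators exist in every large game.

In this paper we find the optimal error for aggregative games and answer that question. Table 1 gives a comparison.

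| Mechanism | Games | Mediator | Outcome | Error |
|---|---|---|---|---|
| [KPRU14] | All large | Strong (verifies types) | Correlated | $o(1)$ |
| [CKRW15] | Aggregative | Weak | Nash | $\tilde O(\sqrt d/n^{1/3})$ |
| This work | Aggregative | Weak | Nash | $\Theta(d^{1/4}/\sqrt n)$ for $d\le n^{2/3}$ |
| This work | All large | Weak | Nash | $\Theta(1)$ |
| This work | All large | Weak | Correlated | $o(1)$ |

*Table 1: Worst-case error for influence $1/n$ and a fixed number of actions.*

### 1.1 Our Results and Techniques

We first state our main result in the most familiar regime.

**Theorem 1 (Informal).** *For $d$-dimensional aggregative games with $n$ players of influence $1/n$ and a fixed number of actions, the smallest worst-case error of a weak mediator implementing a Nash equilibrium is*
$$\Theta\Big(\min\Big\{1,\ \frac{d^{1/4}}{\sqrt n},\ \Big(\frac{\log(2+d/n^{2/3})}{n}\Big)^{1/3}\Big\}\Big).$$
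*Within the same error, the mediator can optimize any linear objective.*

The upper bound (Section 3) starts from the observation that only the aggregator has to be stable under a change of report. How it is divided among the players is irrelevant to incentives. We select the aggregator from coarse to fine scales, and allow more instability at fine scales, where a manipulation is worth less.

The lower bound (Section 4) needs no objective. We construct games in which every approximate equilibrium that the mediator can locate is overfitted to the reports. Section 5 treats general large games.

### 1.2 Related Work

Weak mediators and joint differential privacy come from [KPRU14, RR14], later combined in [KPRRU15]. To our knowledge, the bound of [CKRW15] is the best previous one for our problem. We keep their model and their linear program over approximate best responses.

Our selection step adapts the sparse vector technique [DNRRV09]. The nets come from the multiplicative weights argument of [HR10]. Chaining has been used for private query release in [BBNS19]. Rounding through a basic solution is the Shapley–Folkman argument, applied to aggregative games in [LOW20].

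The lower bound uses the path-following Brouwer functions of [HPV89], with error-correcting codes as in [Rub16]. Its final step is a form of the principle that stable algorithms generalize [DFHPRR15].

Section 5 uses two further ideas. One is the median mechanism [RR10], which [KPRU14] applied to correlated equilibria with bounded type spaces. The other is the tree construction for swap regret of [DDFG24, PR24]. Fujii [Fuj23] studies no-regret dynamics that resist misreporting in Bayesian games.

## 2 Model and Preliminaries

Logarithms are binary unless written $\ln$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants.

### 2.1 Aggregative Games

There are $n$ players, a set $\mathcal A$ of $m\ge2$ actions, and an arbitrary type space $\mathcal T$. A *$\gamma$-aggregative game* has a public aggregator
$$S(x)=\gamma\sum_{i=1}^n f_i(x_i),\qquad f_i:\mathcal A\to[0,1]^d .$$
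Up to translation, this says that each player moves each coordinate by at most $\gamma$. Player $i$ has utility $u(t_i,x_i,S(x))\in[-1,1]$, which is $1$-Lipschitz in its last argument for $\|\cdot\|_\infty$. We write $u_i(a,s)=u(t_i,a,s)$.

We assume $\gamma\ge1/n$ and put $W=\gamma n$. For a mixed profile $p$, $S(p)$ is the expected aggregator. An *$\eta$-equilibrium* is a pure profile in which nobody gains more than $\eta$ by deviating. The *$\xi$-aggregative best responses* to $s$ form the set
$$\xi\text{-BA}_i(s)=\{a: u_i(a,s)\ge\max_{a'}u_i(a',s)-\xi\}.$$
The Lipschitz condition gives the following facts.

**Lemma 1 ([CKRW15]).** *If $x_i$ is an $\eta$-best response in $x$, then $x_i\in(\eta+\gamma)\text{-BA}_i(S(x))$. If $x_i\in\eta\text{-BA}_i(S(x))$, then $x_i$ is an $(\eta+\gamma)$-best response. Moreover, $\xi\text{-BA}_i(s)\subseteq(\xi+2\|s-s'\|_\infty)\text{-BA}_i(s')$.*

### 2.2 Mediated Games

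A mediator is a randomized map from reports to suggestions. Each player sees only her own suggestion. She may report any type and then play any function of the suggestion. She may also opt out, which our mediators treat as the report of a fixed type.

Good behavior is an *$\eta$-approximate ex-post equilibrium* if, at every type profile, no unilateral deviation of this kind gains more than $\eta$ in expectation.

**Definition 1.** An *$\eta$-Nash mediator* makes good behavior an $\eta$-approximate ex-post equilibrium and, on every type profile, outputs an $\eta$-equilibrium with probability at least $2/3$.

An algorithm $M$ is *$(\varepsilon,\delta)$-jointly differentially private* if $\Pr[M(t)_{-i}\in E]\le e^\varepsilon\Pr[M(t')_{-i}\in E]+\delta$ for every event $E$, whenever $t$ and $t'$ differ only at player $i$.

**Theorem 2 ([RR14, KPRU14]; see [CKRW15]).** *If such an algorithm outputs an $\alpha$-equilibrium with probability $1-\beta$, it makes good behavior an $(\alpha+2(2\varepsilon+\beta+\delta))$-approximate ex-post equilibrium.*

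## 3 Stable Equilibrium Computation

Let $L(x)=\gamma\sum_i L_i(x_i)$ be a loss function, with $L_i:\mathcal A\to[0,1]$. Let $\mathrm{OPT}(\zeta)$ be its minimum over $\zeta$-equilibria, or $+\infty$ if there are none. Define
$$\ell=\min\{d,\lfloor\log m\rfloor\},\qquad \lambda=\log\Big(2+\frac{d}{(n^2\ell)^{1/3}}\Big),$$
$$\Lambda=\min\Big\{1,\ \sqrt{\gamma d\,\log\big(1+W\sqrt{\ell/d}\big)},\ \gamma\,(n^2\ell\lambda)^{1/3}\Big\}.$$

**Theorem 3.** *For every $\gamma$-aggregative game, every $L$ and every $\zeta\ge0$, there is a mediator with the following properties, where $\eta=O(\Lambda)$. Good behavior is a $(\zeta+\eta)$-approximate ex-post equilibrium. The output is always a $(\zeta+\eta)$-equilibrium $x$ with $L(x)\le\mathrm{OPT}(\zeta)+\eta$.*

The main theorem of [CKRW15] has $\eta=\tilde O(n^{1/3}\gamma^{2/3}\sqrt d)$ and requires $\zeta\ge\gamma\sqrt{8n\log(2mn)}$. Since $\Lambda\le\sqrt{\gamma d\log(1+W)}$, we gain a factor of at least $(nW)^{1/6}$, up to logarithms, and remove the restriction on $\zeta$.

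We describe the mediator here and defer its analysis to Appendix B. If $\Lambda=1$, it simply recommends a minimizer of $L$. Otherwise, choose $r=2^{-J}\in[\Lambda,2\Lambda)$.

Lemma 2 in Appendix B supplies a set $Y$ containing every $S(p)$, and $2^{-l}$-nets $N_l\subseteq Y$ of $Y$ for $0\le l\le J$. Put $H_l=1+\ln|N_l|$. Form a tree by attaching $N_0$ to a root, and each point of $N_l$ to a nearest point of $N_{l-1}$. Discard nodes with no descendant in $N_J$, so that the leaves are the points of $N_J$.

Let $\xi=\zeta+\gamma+2r$. For a leaf $s$ and an integer *slack* $\theta\ge0$, consider the linear program
$$V_t(s,\theta)=\min\big\{L(p)-\gamma\theta:\ \mathrm{Supp}(p_i)\subseteq\xi\text{-BA}_i(s)\ \forall i,\quad \|S(p)-s\|_\infty\le r+\gamma\theta\big\}.$$
Its value is $+\infty$ if it is infeasible. For an internal node $c$, let $V_t(c,\theta)$ be the minimum over the leaves below $c$.

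**Algorithm 1: ChainSelect$(t,\zeta,L)$**

1. Start at the root with $\theta=0$.
2. For $l=0,\dots,J$:
   - Put $b_l=\lceil\sqrt{2^{-l}H_l/\gamma}\,\rceil$, and draw $\rho$ uniformly from $\{0,\dots,b_l\}$.
   - For each child $c$, independently draw $\nu_c\in\{0,\dots,b_l\}$ with $\Pr[\nu_c=j]\propto e^{-jH_l/b_l}$.
   - Move to the child minimizing $V_t(c,\theta+\rho+\nu_c)$, breaking ties in a fixed order. Increase $\theta$ by $2b_l$.
3. At the resulting leaf $s$, solve the program $V_t(s,\theta)$. Round its solution as in Appendix B, and output the resulting pure profile.

**Remark 1.** With exact arithmetic and sampling, the expected running time is $n^{O(d)}\mathrm{poly}(m)$. We do not claim that ChainSelect is jointly differentially private.

**Remark 2.** The multi-commodity market of [CKRW15] has a pricing parameter $\mu\le n$, influence $O(1/\mu)$, and market maker loss at most $\mu/16$ per good. Their incentive guarantee needs $\mu\ge n^{1/2+\epsilon}$. Theorem 3 gives error $O(\sqrt{d\log n/\mu})$, so $\mu=\omega(d\log n)$ suffices.

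## 4 A Matching Lower Bound

**Theorem 4.** *There are absolute constants $c>0$ and $n_0$ such that, for all $n\ge n_0$, $m\ge2$, $\gamma\ge1/n$ and $d\ge2$, some $\gamma$-aggregative game with a finite type space has no $c\Lambda$-Nash mediator. For $d=1$, the same holds with $\min\{1,\sqrt\gamma\}$ in place of $\Lambda$.*

For $d=1$, the two bounds still match when $\gamma=O(1/n)$. Theorem 1 therefore follows from Theorems 3 and 4.

We outline the construction here and give the proof in Appendix C. Some players jointly encode a point in a $K\times K$ square. A hidden permutation determines a direction field on the square. Each of $N$ groups of *voters* holds a random part of this field, and pushes the point wherever its part is defined. In equilibrium, the point lies where few groups push.

One row of the square is never held by anyone, and choosing it would be stable. However, if $K$ is exponential in $N$, many other rows are missed by chance, and the mediator cannot tell them apart. It must choose a point that avoids the *reported* parts. A voter who is paid when her *true* part covers the point then gains by lying. The remaining work is to fit as large a square as possible into the range of the aggregator.

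## 5 General Large Games

A game with utilities $u_i(t_i,x)\in[-1,1]$ is *$\gamma$-large* if changing one player's action changes any other player's utility by at most $\gamma$. Every $\gamma$-aggregative game is $\gamma$-large. Taking $m=2$, $\gamma=1/n$ and $d=2^n$ gives $\Lambda\asymp1$, so Theorems 2 and 4 imply the following.

**Corollary 1.** *There is a constant $c>0$ such that, for all large $n$, some $(1/n)$-large game with two actions has no $c$-Nash mediator. If $\alpha,\beta,\varepsilon,\delta\le c/10$, no $(\varepsilon,\delta)$-jointly differentially private algorithm computes an $\alpha$-equilibrium of this game with probability $1-\beta$.*

This holds regardless of running time. The next two results, proved in Appendix D, show that it depends both on a large type space and on the requirement of a Nash outcome.

**Theorem 5.** *Let $2\le|\mathcal T|<\infty$ and $\varepsilon,\delta,\beta\in(0,1/3]$. Every $\gamma$-large game has an $(\varepsilon,\delta)$-jointly differentially private algorithm that, with probability $1-\beta$, outputs an $\alpha$-equilibrium for*
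$$\alpha=O\Big(\frac{\gamma}{\varepsilon}\sqrt{n\log|\mathcal T|\log(1/\delta)}\ \log\frac{nm|\mathcal T|}{\beta}\Big).$$

For $\gamma=1/n$ and $m\le\mathrm{poly}(n)$, this gives $o(1)$-Nash mediators whenever $\log|\mathcal T|\le n^{1/3-\Omega(1)}$.

**Theorem 6.** *Let $h\ge1$ be an integer and $A=\lceil2h^2\ln m\rceil$. Every $\gamma$-large game, with any type space, has a weak mediator making good behavior an $\eta$-approximate ex-post equilibrium, where*
$$\eta=3/h+4\gamma\sqrt{nA^{h+1}\ln m}.$$
*In particular, its output is an $\eta$-approximate correlated equilibrium.*

For fixed $m$, we can make $\eta\to0$ whenever $\gamma\sqrt n\to0$. For $\gamma=1/n$, taking $h=\lfloor\ln n/(5\ln\ln n)\rfloor$ gives $\eta=O(\log\log n/\log n)$.

## Future Work

For aggregative games, the one remaining gap is a factor $\sqrt{\log(1+\gamma n)}$ when $d=1$. For general large games, we do not know whether Theorem 6 can achieve an inverse polynomial rate. We also do not know the size of the type space at which Nash mediators cease to exist. Our hard instances for Corollary 1 have doubly exponentially many types.

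## A Privacy and Extension Tools

**Exponential mechanism [MT07].** Given $M$ candidates whose scores change by at most $\gamma$ when one type changes, there is an $\varepsilon$-differentially private selection rule whose choice, with probability $1-\beta$, scores within $2\gamma\ln(M/\beta)/\varepsilon$ of the maximum.

**Composition [DRV10].** For $\varepsilon,\delta\le1/3$, an adaptive composition of $T$ mechanisms, each $\varepsilon/\sqrt{8T\ln(1/\delta)}$-differentially private, is $(\varepsilon,\delta)$-differentially private.

**Billboard lemma [HHRRW14].** If each player's output is computed from her own type and a common $(\varepsilon,\delta)$-differentially private signal, the algorithm is $(\varepsilon,\delta)$-jointly differentially private.

**Lipschitz extension.** A Lipschitz map from a subset of a metric space into an interval extends to the whole space with the same constant (McShane). The same holds for maps into a finite metric tree, since such trees are hyperconvex [Kir98].

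## B Details for ChainSelect

Throughout, $\Lambda<1$. Using $\log(1+x)\ge x$ on $[0,1]$, we see that $\Lambda\ge\min\{1,\gamma\}$, and hence $r\ge\gamma$.

**Lemma 2.** *There is a set $Y$ containing every $S(p)$ such that, for each $0<\alpha\le1$, we can list an $\alpha$-net $N\subseteq Y$ of $Y$ with*
$$1+\ln|N|\lesssim\min\{T\log(2+d/T),\ d\log(2+T/d)\},\qquad T=W^2\ell/\alpha^2.$$

*Proof.* If $\ell=d$, take a grid in $Y=[0,W]^d$. It has at most $(1+W/\alpha)^d$ points, which suffices because $T\ge d$.

Otherwise, let $Y=\{S(p)\}$ and $\beta=4\alpha/W$. For $\mu\in\mathbb Z^d$, define $p_i^\mu(a)\propto\exp(\beta\langle\mu,f_i(a)\rangle)$. Fix $p$ and start from $\mu=0$. While some coordinate of $S(p)-S(p^\mu)$ exceeds $\alpha$ in absolute value, add its sign to that coordinate of $\mu$.

The nonnegative potential $\sum_i\mathrm{KL}(p_i\|p_i^\mu)$ starts at no more than $n\ln m$. By Hoeffding's lemma, each step lowers it by at least
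$$\beta\alpha/\gamma-n\beta^2/8=2\alpha^2n/W^2.$$
So there are at most $W^2\ln m/(2\alpha^2)\le T$ steps. The points $S(p^\mu)$ with $\|\mu\|_1\le T$ therefore form a net. There are at most $\binom{2d+\lfloor T\rfloor}{2d}$ of them, and both estimates follow. ∎

**Lemma 3.** *Let $t,t'$ differ in one report. From any given node, the laws of the child selected in round $l$ under $t$ and $t'$ have total variation distance at most $7H_l/b_l$.*

*Proof.* Replacing one player's mixed action changes $S$ and $L$ by at most $\gamma$. Thus
$$V_{t'}(c,j+1)\le V_t(c,j)\quad\text{and}\quad V_t(c,j+1)\le V_{t'}(c,j). \tag{1}$$
Put $\varepsilon=H_l/b_l$. We may assume $\varepsilon\le1$. The normalizing constant of $\nu_c$ is at least $1/(2\varepsilon)$, so $\Pr[\nu_c\ge b_l-1]\le4\varepsilon/|N_l|$. Also $\Pr[\rho=0]\le\varepsilon$. Hence the event $\mathcal G=\{\rho\ge1,\ \max_c\nu_c\le b_l-2\}$ has probability at least $1-5\varepsilon$.

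Suppose that $\mathcal G$ holds and $c$ wins under $t$. Replace $(\rho,\nu_c)$ by $(\rho-1,\nu_c+2)$, and $t$ by $t'$. By (1), the value of $c$ does not increase and no other value decreases, so $c$ still wins. This injective change of noise multiplies probabilities by $e^{-2\varepsilon}$. Summing over $c$, the two laws have common mass at least $e^{-2\varepsilon}(1-5\varepsilon)\ge1-7\varepsilon$. ∎

**Rounding.** Given $p$, pass to a vertex of the polytope of profiles with no larger supports and the same values of $S$ and $L$. It has at most $n+d+1$ nonzero entries, so at most $d+1$ players randomize. Sample $x$ from it until $\|S(x)-S(p)\|_\infty$ and $|L(x)-L(p)|$ are both at most
$$\kappa=\gamma\min\{d+1,\sqrt{n\ln(4d+4)}\}.$$
By Hoeffding's inequality, each attempt succeeds with probability at least $1/2$.

**Proof of Theorem 3.** Put $E=\sum_{l=0}^J\sqrt{\gamma2^{-l}H_l}$. Since $2^{-l}\ge\gamma$, the final slack satisfies $\gamma\theta\le4E$.

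*Accuracy.* Kakutani's theorem, applied to
$$s\mapsto\{S(p):\mathrm{Supp}(p_i)\subseteq0\text{-BA}_i(s)\ \forall i\},$$
gives a fixed point. Some leaf is within $r$ of it, so Lemma 1 gives $V_t(\mathrm{root},0)<\infty$. Using a leaf near an optimal $\zeta$-equilibrium instead gives $V_t(\mathrm{root},0)\le\mathrm{OPT}(\zeta)$.

The function $V_t(c,\cdot)$ is nonincreasing, and the noise lies in $[0,2b_l]$. So the value at the current node and current slack never increases. The final program is therefore feasible, and
$$L(x)\le\mathrm{OPT}(\zeta)+4E+\kappa,\qquad \|S(x)-s\|_\infty\le\Delta:=r+4E+\kappa .$$
By Lemma 1, $x$ is a $(\xi+2\Delta+\gamma)$-equilibrium.

*Incentives.* Let $s$ and $s'$ be the leaves selected when player $i$ reports honestly and when she deviates. Couple the two runs round by round using Lemma 3. If they first separate in round $l\ge1$, then $\|s-s'\|_\infty\le8\cdot2^{-l}$. The function $U(s)=\max_a u_i(a,s)$ is $1$-Lipschitz with values in $[-1,1]$. Hence
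$$|\mathbb E U(s)-\mathbb E U(s')|\le\sum_l 8\cdot2^{-l}\cdot7H_l/b_l\le56E.$$
Good behavior earns at least $\mathbb EU(s)-\xi-\Delta$. The deviation earns at most $\mathbb EU(s')+\Delta+\gamma$, whatever action she finally plays.

*The rate.* It remains to show that $E+\kappa\lesssim\Lambda$. Put $R_*=W\sqrt{\ell/d}$ and $u=2^{-l}/R_*$. Lemma 2 gives
$$2^{-l}H_l\lesssim dR_*\min\{u^{-1}\log(2+u^2),\ u\log(2+u^{-2})\}.$$

Suppose $\Lambda$ equals its second term. If $R_*\le1$, summing square roots over all dyadic $u$ gives
$$E\lesssim\sqrt{\gamma dR_*}=\gamma\sqrt n\,(d\ell)^{1/4}\asymp\Lambda,$$
and this also dominates $\kappa$. If $R_*>1$, then
$$E\lesssim\sum_{l\ge0}\sqrt{\gamma d\,2^{-l}\log(2+4^lR_*^2)}\lesssim\Lambda .$$
Here $\gamma d\le1$, so $\kappa\lesssim\gamma d\le\Lambda$.

Suppose instead that $\Lambda^3=\gamma W^2\ell\lambda$. With the first estimate of Lemma 2, the sum is dominated by $l=J$, so
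$$E^2\lesssim\frac{\gamma W^2\ell}{r}\log\Big(2+\frac{dr^2}{W^2\ell}\Big)\lesssim\frac{\gamma W^2\ell\lambda}{r}\le\Lambda^2 .$$
We used that $dr^2/(W^2\ell)\asymp\lambda^{2/3}d/(n^2\ell)^{1/3}$. Finally, $\Lambda<1$ implies $\ell\lambda<n$. Thus $\kappa\lesssim\gamma\sqrt{n(\lambda+\log n)}\lesssim\Lambda$. ∎

Since $r\ge\gamma$, Lemma 2 bounds the size of the tree by $n^{O(d)}$. This gives the running time in Remark 1.

## C Details for the Lower Bound

We use four conventions.

- Aggregators are described up to translation, with contributions in $[-\gamma/2,\gamma/2]$.
- Utilities are defined on reachable aggregators and then extended as in Appendix A.
- Unused players have zero utility and influence, and surplus actions duplicate existing ones.
- We may decrease $\gamma$, since this only shrinks the class of games.

Write $\Pi$ for projection onto $[0,K]$.

### C.1 Tracking Blocks

A *block* of range $R$ and width $b$ consists of $q$ players with actions in $\{\pm1\}^b$. Its *value* is $R$ times their average action. Its $l$-th player has threshold $\vartheta_l=R(-1+(2l-1)/q)$. Given a *target* $F\in[-R,R]^b$, her *error* at action $a$ is
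$$\mathrm{err}=\max_j\min\{1,(a_j(\vartheta_l-F_j))_+\}.$$
The error is $1$-Lipschitz in $F$, and some action makes it zero.

If all errors are at most $\alpha<1$, then $a_j$ has the sign of $F_j-\vartheta_l$ whenever $|F_j-\vartheta_l|>\alpha$. Counting thresholds gives
$$\|\text{value}-F\|_\infty\le\alpha+R/q. \tag{2}$$

Suppose a player's utility is a function of the aggregator minus $\sigma\,\mathrm{err}$. In an $\eta$-equilibrium, comparison with a zero-error action gives $\sigma\,\mathrm{err}\le\eta+\omega$. Here $\omega\le\gamma$ bounds the effect of her switch on her utility through the aggregator.

### C.2 Hidden Permutations

Let $P$ be a permutation of $\{0,\dots,K-1\}$. A *part* of $P$ is a restriction $\tau=P|_I$ with $I\subseteq\{1,\dots,K-1\}$. No part contains the value $P(0)$. Put
$$\psi(s)=\min\{1,(3s-1)_+\},\qquad\chi(s)=\big(\min\{1,3s,3-3s\}\big)_+.$$
Note that $\chi(s)<1$ implies $\psi(s)\in\{0,1\}$. For $y\in[0,K]^2$, define
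$$\theta_\tau(y)=\tfrac12\psi(y_1)-\sum_{j=0}^{K-1}\psi(y_1-j)\psi(y_2-j)+\sum_{j\in I}\psi(y_1-j)\psi(y_2-\tau(j)),$$
$$w_\tau(y)=\Big(1-\sum_{j\notin I\cup\{0\}}\chi(y_1-j)\Big)\Big(1-\sum_{i\notin\tau(I)}\chi(y_2-i)\Big),$$
$$\phi_\tau=w_\tau\cdot(\cos2\pi\theta_\tau,\ \sin2\pi\theta_\tau).$$
Locally only a bounded number of terms vary, so these functions are $O(1)$-Lipschitz. For parts $\tau_1,\dots,\tau_N$, write $\bar w$ and $\bar\phi$ for the averages.

**Lemma 4.** *Let $\tau_1,\dots,\tau_N$ be parts of one permutation. Then $\bar w(y)\le1/50$ whenever*
$$|\Pi(y_e+\bar\phi_e(y))-y_e|\le1/100\quad\text{for }e=1,2. \tag{3}$$

*Proof.* Let $\theta_*$ be the phase for $I=\{1,\dots,K-1\}$. Where $w_\tau>0$, every term of $\theta_*-\theta_\tau$ is an integer, and so is $\psi(y_2-P(0))$. Hence $\bar\phi=\bar w\,(\cos2\pi\theta_*,\sin2\pi\theta_*)$.

Within distance $1/3$ of the left, right, bottom and top sides of the square, $\theta_*$ equals, respectively,
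$$0,\qquad\tfrac12-\psi(y_2-P(0)),\qquad\tfrac12\psi(y_1),\qquad-\tfrac12\psi(y_1).$$
So $\bar\phi$ has no outward component in these strips. The left side of (3) is therefore at least $\min\{|\bar\phi_e|,1/3\}$. Thus $\bar w=\|\bar\phi\|_2\le\sqrt2/100$. ∎

Our games contain $N$ groups of *voters*. Each group has two blocks of $g$ players, of range and width one. Let $v_e$ be the average, over groups, of the value of the $e$-th block. A voter's type specifies her position and a part $\tau$. Her utility is
$$B\,\hat w_\tau(x)-\sigma\,\mathrm{err},\qquad\sigma=B/(100g), \tag{4}$$
where $\hat w_\tau(x)\in[0,1]$ and her target will be specified in each construction. The types of all other players are held fixed.

**Lemma 5.** *Let $K\ge100\cdot8^N$ and $\eta\le\sigma$. Suppose there is a map $y:\mathcal A^n\to[0,K]^2$ with the following property. Whenever the groups hold parts $\tau_1,\dots,\tau_N$ of one permutation, every $\eta$-equilibrium $x$ satisfies (3) at $y(x)$, and $|\hat w_\tau(x)-w_\tau(y(x))|\le1/100$ for all $\tau$. Then the game has no $\eta$-Nash mediator.*

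*Proof.* Suppose it has one. Draw $P$ uniformly. Draw each group's set $I$ independently, including each element independently with probability $7/8$. Let $x$ be the output on honest reports. By Lemma 4,
$$\frac1N\sum_l\mathbb E\,\hat w_{\tau_l}(x)\le\frac13+\frac1{50}+\frac1{100}<0.37. \tag{5}$$

Fix $l$. Replace the part of group $l$ by a freshly drawn part of $P$, and let $x'$ be the output on these reports.

Given the reports, $P(0)$ is uniform among the $U$ values missed by all reported parts. Since $U\sim1+\mathrm{Bin}(K-1,8^{-N})$, we have $\mathbb E[1/U]\le8^N/K\le1/100$. Let $[j,j+1]\times[i,i+1]$ be a cell containing $y(x')$, chosen by a fixed rule. With probability at least $2/3-1/100$, the profile $x'$ is an $\eta$-equilibrium for the reports and $i\ne P(0)$.

Given $P$, the original part $\tau_l$ is independent of the reports and of $x'$. If $i\ne P(0)$, then $w_{\tau_l}=1$ on the cell provided that its domain contains $P^{-1}(i)$, and also $j$ if $j\neq0$. This has probability at least $3/4$. Therefore
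$$\mathbb E\,\hat w_{\tau_l}(x')\ge\tfrac34\big(\tfrac23-\tfrac1{100}\big)-\tfrac1{100}>0.48 .$$

Now change the $2g$ reports of the group one at a time. At each step, apply the ex-post condition to the voter being changed, with the earlier profile as the true one. She may lie and then obey. By (4), the expectation of $\hat w_{\tau_l}$ thus rises by at most $(\sigma+\eta)/B$ per step, and by at most $0.04$ in total. Hence $\mathbb E\,\hat w_{\tau_l}(x)>0.44$ for every $l$, contradicting (5). ∎

### C.3 One and Two Dimensions

**Lemma 6.** *For $n\ge n_0$, the error of Nash mediators is, in the worst case, $\Omega(\min\{1,\sqrt\gamma\})$ for $d\ge1$ and $\Omega(\min\{1,\sqrt{\gamma\log(1+W)}\})$ for $d\ge2$.*

*Proof.* By decreasing $\gamma$, we may assume that $1/\gamma$ is an integer and that $\gamma$ is below a small absolute constant. Every participating player contributes $\gamma x_i/2$ to one coordinate.

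*One dimension.* Let $\eta=\sqrt\gamma/100\ge\gamma$. Take a block of $q=\lfloor1/(2\gamma)\rfloor$ players, with range $R=\gamma q/2\in[1/5,1/4]$ and value $z$. Their utility is $-\mathrm{err}$, and their target is the projection of the aggregator $s$ onto $[-R,R]$. Add $g=\lceil8\eta/\gamma\rceil$ players with types $b=\pm1$ and utilities $b(\eta x_i-s/2)$.

In an $\eta$-equilibrium, each added player plays her type. Also, by (2), $z$ is within $3\eta$ of its target. If all types are $+1$, then $s\ge z+4\eta$, which forces $s>R$.

We always have $|s|\le1/4+5\eta$. So an $\eta$-Nash mediator has $\mathbb Es\ge1/25$ at this profile and, symmetrically, $\mathbb Es\le-1/25$ when all types are $-1$. By the ex-post condition, changing one report from $+1$ to $-1$ lowers $\mathbb Es$ by at most $6\eta$. Thus $2/25\le6g\eta\le54\eta^2/\gamma$, which is false.

*Two dimensions.* Let $K=\lfloor W/4\rfloor$. If $K<800$, the first bound suffices. Otherwise put
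$$N=\lfloor\min\{\log_8(K/100),10^{-6}/\gamma\}\rfloor,\qquad g=\lceil(\gamma N)^{-1/2}\rceil\ge1000.$$
For $e=1,2$, add a block of $K/\gamma$ players with range $K/2$ and value $z_e$. With the voters, this uses at most $n$ players.

The aggregator is $s_e=z_e+\beta v_e$, where $\beta=\gamma Ng/2\ge1/(2g)$. Define $y_e=\Pi(s_e+K/2)$. The added blocks have target $y_e-K/2$ and utility $-\mathrm{err}$. Voters have $\hat w_\tau=w_\tau(y)$, and target $\phi_{\tau,e}(y)$ in their $e$-th block. For a small absolute constant $B$, all utilities are $1$-Lipschitz.

Put $\eta=\sigma/1000\asymp\sqrt{\gamma N}$, so that $\eta\ge\gamma$. In an $\eta$-equilibrium, (2) gives $|z_e+K/2-y_e|\le3\eta$. So either $|v_e|\le3\eta/\beta\le3/1000$, or $y_e$ is an endpoint and $v_e$ points outward. Applying (2) to the voters gives $|v_e-\bar\phi_e(y)|\le3/1000$. Thus (3) holds, and Lemma 5 applies. ∎

### C.4 A Long Counter

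In higher dimensions, we replace each side of the square by an exponentially long curve. For a vector $z$, let $\|z\|$ be the average absolute value of its coordinates.

**Lemma 7.** *Let $k$ exceed a sufficiently large absolute constant, let $h\ge1$ be an integer, and put $R=2\cdot100^h$. There are an integer $K\ge e^{kh/10^4}$, a curve $\Gamma:[0,K]\to[-R,R]^k$, and a map $G:[-R,R]^k\times[-1,1]\to[-R,R]^k$ such that:*

1. *$\|\Gamma(y)-\Gamma(y')\|\ge\frac1{30}\min\{1,|y-y'|\}$.*
2. *$\|G(z,v)-G(z',v')\|_\infty\lesssim\|z-z'\|+|v-v'|$.*
3. *If $\|G(z,v)-z\|\le\epsilon\le1/2500$ and $y_0$ minimizes $\|z-\Gamma(y)\|$, then $\|z-\Gamma(y_0)\|\le\epsilon$ and $|\Pi(y_0+v)-y_0|\le120\epsilon$.*

*Proof.* Split the coordinates into a *base* and a *register*, each of size at least $k/3$. Let $A=\lceil e^{k/10^4}\rceil$. By Hoeffding's inequality, each of the two has $100A$ sign vectors, called *codewords*, whose pairwise normalized inner products are at most $1/20$ in absolute value. Testing against the codeword with the largest coefficient shows that, for at most five distinct codewords,
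$$\Big\|\sum_j a_jc_j\Big\|\ge\tfrac12\max_j|a_j|. \tag{6}$$

*A tree in the base.* Take the complete $A$-ary tree of depth $h$, giving edges at depth $j$ length $100^{h+1-j}$. Label edges by codewords, using distinct labels for siblings and disjoint sets of labels for odd and even depths. Let $\iota$ send the root to $0$, and send descent along an edge to motion with its codeword as velocity. Then $\iota$ is $1$-Lipschitz into $\ell_\infty$, with values in $[-R,R]$.

We claim that $\|\iota(p)-\iota(p')\|\ge\mathrm{dist}(p,p')/10$. Cut the geodesic into its pieces on individual edges, and let $b$ be the length of a longest piece. There are at most two pieces at each depth, and all but two pieces are whole edges. So the total length is less than $5b$.

The geodesic contains the whole parent edge of a piece if it has another piece at least two levels higher, or a non-sibling piece at the same depth. It cannot contain the parent of the longest piece. Hence any other piece with the same label lies at least two levels deeper, and its parent is in the geodesic. These parents are distinct, so such pieces have total length at most $5b/100$. Testing against the label of the longest piece gives
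$$\|\iota(p)-\iota(p')\|\ge b-5b/100-5b/20\ge b/2,$$
which proves the claim. Extend $\iota^{-1}$ to a $10$-Lipschitz map $\varrho$ from the base cube to the tree.

*The curve.* Let $p:[0,K]\to\text{tree}$ be the unit-speed depth-first tour from the root, so $K\ge A^h$. A ball of radius $10$ is visited at no more than $42(A+1)$ integer times. We can therefore greedily assign register codewords $c_0,\dots,c_K$ so that $c_0$ is used only once, and distinct times whose positions are within distance $10$ receive distinct codewords. Define
$$\Gamma(y)=\Big(\iota(p(y)),\ \sum_j(1-|y-j|)_+\,c_j\Big).$$
This map is $2$-Lipschitz into $\ell_\infty$.

If $\mathrm{dist}(p(y),p(y'))\ge1$, the base gives property 1. Otherwise the relevant times have distinct codewords, and some weight differs by at least $\frac12\min\{1,|y-y'|\}$. Then (6) gives property 1.

*Reading the position.* Write $d_y=\|z-\Gamma(y)\|$ and $\rho=d_{y_0}=\min_y d_y$. When $\rho\le1/540$, define
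$$X(z)=\min\{y+60d_y:\ d_y\le1/90\}.$$
By property 1, every admissible $y$ satisfies $|y-y_0|\le30(d_y+\rho)$. Hence $y+60d_y\ge y_0+30(d_y-\rho)$. It follows that
$$y_0\le X\le y_0+60\rho,$$
and that a minimizer has $d_y\le3\rho\le1/180$. A minimizer thus remains admissible when $z$ moves by at most $1/180$. So $X$ is locally $60$-Lipschitz.

*The map.* Let "up" move a tree point a distance $10$ toward the root, stopping if it arrives there. This map is $1$-Lipschitz. Put
$$G_0(z)=\big(\iota(\mathrm{up}(\varrho(z_{\rm base}))),\ c_0\big),\qquad\delta=1/2500.$$
Let $\nu$ equal $v$ for $\rho\le\delta$ and $-3$ for $\rho\ge2\delta$. Let $\omega$ equal $1$ for $\rho\le2\delta$ and $0$ for $\rho\ge3\delta$. Interpolate both linearly in $\rho$, and set
$$G=(1-\omega)\,G_0+\omega\,\Gamma(y'),\qquad y'=\Pi(X+\nu),$$
with $G=G_0$ when $\rho\ge3\delta$.

For $\rho<4\delta$, we have $\mathrm{dist}(\varrho(z_{\rm base}),p(y_0))\le30\rho\le1$. So $\|G_0-\Gamma(y')\|_\infty=O(1)$ there. Thus $G$ is locally $O(1)$-Lipschitz on a convex domain, which proves property 2.

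For property 3, note that if $G(z,v)$ lies on the curve, then $\rho\le\epsilon\le\delta$. There are three cases.

- *$\rho\ge3\delta$.* Applying $\varrho$ to the bases of $z$ and $G_0(z)$ shows that "up" moves $\varrho(z_{\rm base})$ by at most $30\epsilon<10$. It therefore reaches the root, and $G=\Gamma(0)$. This contradicts $\rho\ge3\delta$.
- *$2\delta<\rho<3\delta$.* If $y'=0$, then $y_0\le3$, so again $G=\Gamma(0)$, a contradiction. Otherwise $0<y'$ and $y_0-3\le y'\le y_0-2$. The registers of $G$ and $\Gamma(y_0)$ then use disjoint sets of codewords, and (6) gives $\|G-\Gamma(y_0)\|\ge1/12$. But this distance is at most $\epsilon+\rho\le4\delta$.
- *$\rho\le2\delta$.* Here $G$ lies on the curve, so $\rho\le\epsilon$ and $\nu=v$. Property 1 gives $|y'-y_0|\le60\epsilon$. Since $|X-y_0|\le60\epsilon$, the conclusion follows. ∎

### C.5 Embedding Two Counters

**Lemma 8.** *Let $d\ge2$ and $n\ge n_0$. Suppose positive integers $k_1,k_2,k_3$ and a real number $R\in[1,W]$ satisfy*
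$$Rk_1k_2\le n,\qquad k_1k_32^{k_2}\le2d,\qquad k_3\le\ell.$$
*Put $k=k_1k_2k_3$ and $r=\min\{1,W/(R\sqrt{k_1})\}$. Then the worst-case error of Nash mediators is $\Omega(\min\{r,\sqrt{r\gamma k\log(2R)}\})$.*

*Proof.* Let $\epsilon$ be a small absolute constant, and let $C$ be a constant that is large in terms of $\epsilon$. If $k$ is bounded by a constant, Lemma 6 suffices. Otherwise, replace each $k_i$ by $\max\{1,\lfloor k_i/C\rfloor\}$. Also replace $R$ by $2\cdot100^h$, where $h=\max\{1,\lfloor\log_{100}(R/C)\rfloor\}$. This loses only constant factors in the claimed bound. It ensures that $k$ is still large, and that
$$2+200k_1k_32^{k_2}\le d,\qquad q:=\lfloor n/(4k_1k_2)\rfloor\ge R/\epsilon .$$

*The players.* For $e=1,2$, take $k_1k_2$ blocks of $q$ players, with range $R$ and width $k_3$. Their values form $z^e\in[-R,R]^k$. Take $K,\Gamma,G$ from Lemma 7. Add voters with
$$N=\lfloor c_1\min\{kh,n\}\rfloor,\qquad g=\big\lceil\max\{1/\epsilon,\sqrt{r/(\gamma N)}\}\big\rceil.$$
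For a small enough constant $c_1$, and with $k$ and $n$ large, we have $N\ge1$ and $K\ge100\cdot8^N$. Using $r/\gamma\le n$, we also have $2Ng\le n/2$.

*The aggregator.* There are sign vectors $a_1,\dots,a_{100k_1}$ such that
$$\frac1{100k_1}\sum_i|\langle a_i,z\rangle|\ge\tfrac12\|z\|_2\qquad\text{for all }z\in\mathbb R^{k_1}.$$
This is a standard Kashin-type embedding. For random signs, Khintchine's inequality bounds the mean below by $\|z\|_2/\sqrt2$. Symmetrization and contraction bound the expected largest shortfall on the unit sphere by $2\sqrt{k_1/(100k_1)}=1/5$.

Split $z^e$ into vectors $z^e_{b,j}\in\mathbb R^{k_1}$, where $b\le k_2$ indexes a set of $k_1$ blocks and $j\le k_3$ indexes a bit. For all $e,i,j$ and all $\varsigma\in\{\pm1\}^{k_2}$, include the coordinate
$$\frac{\gamma q}{2R}\sum_b\varsigma_b\langle a_i,z^e_{b,j}\rangle .$$
Include also the two coordinates $\gamma Ngv_e/2$. Every individual contribution lies in $[-\gamma/2,\gamma/2]$.

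Consider the difference between two profiles. Maximize over $\varsigma$, average over $i$ and $j$, and use $\|z\|_2\ge\|z\|_1/\sqrt{k_1}$. This gives
$$\|\Delta S\|_\infty\ge\frac{\gamma qk_1k_2}{4R\sqrt{k_1}}\|\Delta z^e\|\ge\frac r{32}\|\Delta z^e\|,\qquad\|\Delta S\|_\infty\ge\frac r{2g}|\Delta v_e|. \tag{7}$$

*The utilities.* By property 1 of Lemma 7, $w_\tau$ and $\phi_\tau$ are $O(1)$-Lipschitz functions of $(\Gamma(y_1),\Gamma(y_2))$. Extend them to $O(1)$-Lipschitz functions $\hat w_\tau\in[0,1]$ and $\hat\phi_\tau\in[-1,1]^2$ of $(z^1,z^2)$.

Voters have utility (4) with $B=c_2r$, and target $\hat\phi_{\tau,e}$ in their $e$-th block. The blocks forming $z^e$ have utility $-\sigma\,\mathrm{err}$, with targets given by $G(z^e,v_e)$. Since $\sigma\le B/g$, (7) shows that all utilities are $1$-Lipschitz in $S$ for a small absolute constant $c_2$.

*The equilibria.* Put $\eta=\epsilon\sigma$, and consider an $\eta$-equilibrium. A voter does not affect her own target or $\hat w_\tau$. Any other player moves her target by $O(R/q)=O(\epsilon)$. So all errors are $O(\epsilon)$, and (2) gives
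$$\|z^e-G(z^e,v_e)\|=O(\epsilon),\qquad\Big|v_e-\frac1N\sum_l\hat\phi_{\tau_l,e}(z^1,z^2)\Big|=O(\epsilon).$$
Let $y_e$ be a parameter minimizing $\|z^e-\Gamma(y_e)\|$. For small $\epsilon$, property 3 of Lemma 7 and the Lipschitz bounds give both hypotheses of Lemma 5. There is thus no $\eta$-Nash mediator, and
$$\eta\asymp r/g\asymp\min\{r,\sqrt{r\gamma N}\}\asymp\min\{r,\sqrt{r\gamma kh}\}.$$
The last step uses $\gamma n\ge r$. ∎

**Proof of Theorem 4.** Lemma 6 covers $d=1$. For $d\ge2$, we choose parameters in Lemma 8. If $\ell\ge n$, the choice $(k_1,k_2,k_3,R)=(1,1,n,1)$ gives $\Omega(1)$.

Otherwise, take $k_3=\ell$, and write
$$d_*=(n^2\ell)^{1/3}\in(\ell,n),\qquad R_*=W\sqrt{\ell/d},\qquad\Xi=\gamma(n^2\ell\lambda)^{1/3}.$$

Suppose $d\le4d_*$. Take $k_1=\lfloor\min\{d,d_*\}/\ell\rfloor$ and $k_2=1$. Then $k\asymp d$ and $W/\sqrt{k_1}\asymp R_*\gtrsim\Xi$.

- If $R_*\le1$, take $R=1$. The bound is $\Omega(\min\{R_*,\sqrt{\gamma dR_*}\})$.
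- If $R_*>1$ and $\gamma d\ge1$, take $R=1$. The bound is $\Omega(1)$.
- If $R_*>1$ and $\gamma d<1$, take $R=R_*$, which is allowed because $R_*k_1\le Wd\le n$. The bound is $\Omega(\min\{1,\sqrt{\gamma d\log(2R_*)}\})$.

Each of these is $\Omega(\Lambda)$.

Suppose $d>4d_*$. Take
$$R=1,\qquad k_2=\lfloor\min\{\log(d/d_*),n/\ell\}\rfloor,\qquad k_1=\lfloor(n/(\ell k_2))^{2/3}\rfloor.$$
Then $k_1k_2\le n$, $k_1k_3\le d_*$ and $2^{k_2}\le d/d_*$. Moreover, $W/\sqrt{k_1}\asymp\gamma k\asymp\min\{\Xi,W\}$. The bound is $\Omega(\min\{1,\Xi\})$, which is again $\Omega(\Lambda)$. ∎

## D Details for General Large Games

**Proof of Theorem 5.** A *policy* $\sigma$ assigns a mixed action $\sigma_i(\tau)$ to every player $i$ and type $\tau$. Define
$$Q_{i,\tau,a}(\sigma,t')=\mathbb E\,u_i(\tau,a,x_{-i}),\qquad x_j\sim\sigma_j(t'_j)\text{ independently}.$$
This changes by at most $\gamma$ when one entry of $t'$ changes. Put
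$$T=\lfloor n\log|\mathcal T|\rfloor+1,\qquad\varepsilon_0=\frac{\varepsilon}{\sqrt{8T\ln(1/\delta)}},\qquad\alpha_0=\frac{2\gamma}{\varepsilon_0}\ln\frac{2T(2nm|\mathcal T|+1)}{\beta}.$$
Start with $V=\mathcal T^n$, and repeat the following at most $T$ times.

1. Let $\hat Q_{i,\tau,a}(\sigma)$ be the lower median of $Q_{i,\tau,a}(\sigma,t')$ over $t'\in V$. It is continuous in $\sigma$. By Kakutani's theorem, some policy has each $\sigma_i(\tau)$ supported on the maximizers of $\hat Q_{i,\tau,\cdot}(\sigma)$. Choose one as a function of $V$.
2. Run the exponential mechanism with parameter $\varepsilon_0$. Candidate $(i,\tau,a,\pm)$ has score $\pm(Q_{i,\tau,a}(\sigma,t)-\hat Q_{i,\tau,a}(\sigma))$. An additional candidate "stop" has score $2\alpha_0$.
3. On "stop", halt. Otherwise, keep only those $t'\in V$ at which the selected score would be positive, and halt if none remain.

Finally, sample $x_i\sim\sigma_i(t_i)$ independently, using the last policy. Composition and the billboard lemma give joint differential privacy.

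With probability $1-\beta/2$, every selected score is within $\alpha_0$ of the maximum. In that event, every selected candidate has positive score, so $t$ remains in $V$. Each update at least halves $|V|$, so "stop" is eventually selected. At that point, all discrepancies $|Q-\hat Q|$ at $t$ are at most $3\alpha_0$. Every supported action is then a $6\alpha_0$-best response to the others' mixed actions.

By McDiarmid's inequality, with probability $1-\beta/2$ all $nm$ payoffs $u_i(t_i,a,x_{-i})$ are within $\gamma\sqrt{n\ln(4nm/\beta)}$ of their means. Hence $x$ is an $O(\alpha_0)$-equilibrium. ∎

**Proof of Theorem 6.** Take a complete $A$-ary tree of depth $h$, and put $\beta=\sqrt{2\ln m/A}$. For each player $j$ and non-root node $v$, the mediator draws an action $a_j^v$, visiting the nodes in depth-first order.

For a leaf $\omega$, let $p_j^\omega$ be the empirical distribution of the $h$ actions of player $j$ on the path to $\omega$. Let $g_j^v(a)$ be the average of $u_j(t_j,a,p_{-j}^\omega)$ over the leaves $\omega$ below $v$. The action $a_j^v$ is drawn from
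$$q_j^v(a)\propto\exp\Big(\beta\sum_{v'\text{ an earlier sibling of }v}g_j^{v'}(a)\Big),$$
which depends only on earlier draws. The mediator then picks a uniform leaf $\omega$, and independently suggests to each player $j$ a sample from $p_j^\omega$.

Fix a player $i$ and her report. Consider a *reference process* in which the other players' weights are computed as though $i$ always played one fixed action. Her own draws follow the original rule.

Each log-weight of another player changes by at most $\beta A\gamma$. By Hoeffding's lemma, each of their draws therefore contributes at most $(\beta A\gamma)^2/2=A\gamma^2\ln m$ to the relative entropy between the two processes. There are at most $2nA^h$ such draws. By the chain rule and Pinsker's inequality, the processes are within total variation distance
$$\varepsilon=\gamma\sqrt{nA^{h+1}\ln m}.$$

In the reference process, the law of the other players' draws does not depend on $i$'s report. Condition on those draws. Let $g^v$ be her payoff vectors under her true type, and let $U_l$ be the average of $\max_a g^v(a)$ over the nodes at depth $l$.

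Her suggestion comes from a uniform node $v$ at a uniform depth $l\in\{1,\dots,h\}$. Whatever she reports, given $v$, the suggestion is independent of $\omega$ and of the others' suggestions, and $\omega$ is uniform below $v$. So any deviation earns at most $\frac1h\sum_{l=1}^hU_l$.

Under good behavior, she runs exponential weights across the $A$ children of each node. The standard regret bound for payoffs in $[-1,1]$ gives average regret at most $\sqrt{2\ln m/A}\le1/h$. She therefore earns at least $\frac1h\sum_{l=1}^hU_{l-1}-1/h$.

The gain from deviating telescopes to at most $(U_h-U_0)/h+1/h\le3/h$. Returning to the actual process changes each of the two expected utilities by at most $2\varepsilon$. ∎
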